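\documentclass[aps,prl,a4paper,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Phase diagram and order of the $\PT$-breaking transition of a ferromagnetic superfluid in a gradient field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations indicate that a ferromagnetic spin-1 condensate in a quadrupole field breaks $\PT$ symmetry below a critical gradient, but leave the nature of the transition open. We prove, for the three-dimensional Gross-Pitaevskii energy with net repulsion, that the transition exists at every atom number and every ferromagnetic coupling. For weak spin exchange we derive the phase diagram. Except in very small condensates, the symmetry is restored continuously, with exponent $1/2$, at a gradient given by an explicit formula. A third, axially magnetized phase appears at low atom number. The order parameter space of the symmetric phase is a torus, and not a cylinder as previously proposed.
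\end{abstract}

\maketitle

\noindent \textit{Introduction} -- In a spinor Bose-Einstein condensate, magnetic order and superfluidity are carried by the same field \cite{ho,ohmi}. An inhomogeneous magnetic field can therefore create spin domains \cite{stenger} or monopoles \cite{ruokokoski,ray}. Spin exchange opposes such textures \cite{lepoutre}, and single-domain ferromagnetic condensates stay coherent for seconds \cite{palacios}.

Vanderbruggen \textit{et al.}~\cite{V} simulated this competition for $^{87}$Rb in a quadrupole field. Near $0.5$~mT/m they found a transition from a transversely magnetized state to a $\PT$-symmetric one, and they left its exact nature open. To our knowledge there has been no proof of the transition and no formula for its location. Rigorous classifications of ground states concern zero or uniform fields (see \cite{linchern,weizhen} and references therein). The single-mode treatments of a gradient in Refs.~\cite{hoyip,zhang} expand around a bias field, which is absent here.

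Here we prove that the transition exists, and we determine its location and order for weak spin exchange. We reduce the problem, without approximation, to a function of one spinor. This also reveals a phase not reported in Ref.~\cite{V}, and it corrects the order parameter space proposed there. No simulation is used.

\noindent \textit{System and mean-field energy} -- The model is that of Ref.~\cite{V}: $N$ atoms in an isotropic trap of frequency $\omega$, in the field $B'\Lambda\rr$ with $\Lambda=\mathrm{diag}(\lambda_j)=\mathrm{diag}(1/2,1/2,-1)$. Our units are $\hbar\omega$ and $a=\sqrt{\hbar/m\omega}$. In the Cartesian spin basis, $F^j_{kl}=-i\epsilon_{jkl}$, the spin density is $\mathbf F=2\re\Psi\times\operatorname{Im}\Psi$. It obeys $|\mathbf F|^2=|\Psi|^4-|\Psi\cdot\Psi|^2$, where the dot involves no conjugation. The energy per atom is
\begin{align}
E[\Psi]=\int\Big[&\tfrac12|\nabla\Psi|^2+\tfrac12r^2|\Psi|^2+\tfrac g2|\Psi|^4\nonumber\\
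&+\tfrac\gamma2|\Psi\cdot\Psi|^2-b\,\Lambda\rr\cdot\mathbf F\Big]d^3r,
\end{align}
with
\begin{equation}
g=\frac{N(c_0+c_2)}{\hbar\omega a^3},\quad
\gamma=\frac{-Nc_2}{\hbar\omega a^3},\quad
b=\frac{g_F\mu_BB'a}{\hbar\omega}.
\end{equation}
Here $c_0,c_2$ are the collision parameters and $g_F$ is the Land\'e factor. We assume $g,\gamma>0$. We may take $b>0$, since $\rr\to-\rr$ reverses its sign.

A ground state minimizes $E$ under the sole constraint $\|\Psi\|=1$, in the space $X$ of functions with $\nabla\Psi$ and $r\Psi$ square integrable. Unlabelled norms are those of $L^2$. Ground states exist because $X$ embeds compactly in $L^2\cap L^4$.

We need the following facts about the one-component problem with $\gamma=b=0$ \cite{lsy}. It has a unique positive minimizer $\phi$, which is radial and decreasing. We write $e$ for its energy, $\mu$ for its chemical potential, and $\rho=\phi^2$. As $g\to\infty$, we have $\mu=O(R^2)$ with $R=(15g/4\pi)^{1/5}$, and $R^3\rho(R\rr)$ converges in $L^2$ to the Thomas-Fermi profile $\rho_0=\frac{15}{8\pi}(1-r^2)_+$.

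The operator $L=-\frac12\nabla^2+\frac12r^2+g\rho-\mu$ is nonnegative, has discrete spectrum, and annihilates only multiples of $\phi$. Our results involve two numbers,
\begin{equation}
\kappa=\frac\gamma2\int\rho^2,\qquad \chi=\langle x\phi,L^{-1}x\phi\rangle .
\end{equation}
The first is the exchange energy. The second depends only on $g$. It is a spin-dipole polarizability, of the kind studied for mixtures in Refs.~\cite{sartori,bienaime}.

\noindent \textit{Symmetries} -- Let $O$ be an orthogonal matrix commuting with $\Lambda$. It acts as $\Psi(\rr)\mapsto O\Psi(O^{-1}\rr)$, followed by complex conjugation if $\det O=-1$. In both cases $\mathbf F(\rr)\mapsto O\mathbf F(O^{-1}\rr)$. Thus $E$ is invariant, and the magnetization $\MM=\int\mathbf F$ becomes $O\MM$. These maps and the phases $e^{i\alpha}$ generate the symmetry group $G$. It contains the rotations $R_z(\theta)$ and three mirrors $\mS_x,\mS_y,\mS_z$, which up to phases are the operators $\mathsf P_j\mathsf T_j$ of Ref.~\cite{V}.

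We say that the condensate is in one of the following phases when \emph{all} ground states form a single $G$-orbit, containing a state with the listed properties.
\begin{itemize}
\item \emph{Symmetric}: fixed by $\mS_x$, $-\mS_y$ and $\mS_z$, so that $\MM=0$.
\item \emph{Planar}: fixed by $-\mS_y$ and $\mS_z$, with $\MM\neq0$ along $x$.
\item \emph{Axial}: fixed by $\mS_x$, $-\mS_y$ and, up to a phase, every $R_z(\theta)$, with $\MM\ne0$ along $z$.
\end{itemize}
The first two are the strong- and weak-gradient phases of Ref.~\cite{V}.

\noindent \textit{Phase diagram} -- We prove three statements.

\textbf{(I) Any coupling.} For all $g,\gamma>0$ there are $0<b_-\le b_+<\infty$ such that the condensate is symmetric for $b>b_+$, while for $b<b_-$ it breaks $\PT$, with $|\MM|=1-O(b^2)$. In the latter range it is planar if $\chi>1$ and axial if $\chi<1$.

\textbf{(II) Weak exchange.} Fix $g>0$ with $\chi\ne2/3,1$. There is $\delta_0>0$ such that the following holds for $\gamma+b^2<\delta_0$.

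(a) If $\chi>1$, the condensate is planar for $b<b_c$ and symmetric for $b\ge b_c$, where
\begin{equation}
b_c^2=\frac{16\kappa}{7\chi-2}+O(\gamma^2).\label{bc}
\end{equation}
The transition is continuous: $|\MM|/(b_c-b)^{1/2}$ has a finite, positive limit as $b\uparrow b_c$. Throughout the planar phase,
\begin{equation}
|\MM|^2=1-\left[\frac{3\chi b^2}{16\kappa-(4\chi-2)b^2}\right]^2+O(\gamma).\label{M}
\end{equation}

(b) If $2/3<\chi<1$, the same holds for $b>b_1$, where
\begin{equation}
b_1^2=\frac{32(1-\chi)\kappa}{(2-\chi)(5\chi-2)}+O(\gamma^2)<b_c^2.\label{b1}
\end{equation}
For $b<b_1$ the condensate is axial. The transition at $b_1$ is first order.

(c) If $\chi<2/3$, the condensate is axial below, and symmetric above, a window of width $O(\gamma^2)$ around $b^2=2\kappa/(2\chi-1)$.

\textbf{(III) Atom number.} The function $\chi(g)$ is continuous and strictly increasing. It satisfies $\chi(0)=1/2$, $\chi(23)>1$, and $\chi/R^4\to11/252$ as $g\to\infty$.

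The cases (c), (b), (a) therefore occur in this order as $N$ grows. The parameters of Ref.~\cite{V} give $g\simeq0.062N$, so the weak-gradient magnetization turns from the axis into the plane at a single threshold, below $400$ atoms.

For large $g$ we have $\kappa\sim\gamma R^2/7g$. Taking first $\gamma\to0$ and then $g\to\infty$, Eqs.~(\ref{bc}) and (\ref{M}) become
\begin{gather}
|g_F|\mu_BB'_cR_{\rm TF}\simeq\frac{24}{\sqrt{77}}\,\hbar\omega\sqrt{\frac{|c_2|}{c_0}},\label{TF}\\
|\MM|^2\simeq1-\left[\frac{3B'^2}{7B_c'^2-4B'^2}\right]^2,
\end{gather}
with $R_{\rm TF}=aR$. The critical field difference across the cloud is thus independent of $N$, as Ref.~\cite{V} observed for $N<10^5$ with a differently defined radius. For $^{87}$Rb in a $100$~Hz trap, Eq.~(\ref{TF}) gives $0.66$~mT/m at $N=10^4$ and $0.42$~mT/m at $N=10^5$. This is the reported scale, obtained with no fitted parameter.

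\noindent \textit{Reduced energy} -- We use the Lyapunov-Schmidt reduction \cite{am} in the following form. Let an energy be analytic in the state and in some small parameters. Suppose that at zero parameters its minimizers form a compact manifold $\mathcal K$, with a coercive Hessian in the normal directions. Suppose also that minimizers approach $\mathcal K$ as the parameters vanish.

The energy is then strictly convex on each normal fibre of a thin tube around $\mathcal K$. The implicit function theorem gives a unique minimum on each fibre, analytic in the base point and the parameters. Call its energy $W$. The true minimizers are exactly the fibre minima above the minimizers of $W$. By uniqueness, the construction commutes with the symmetries, so \emph{each exact state has the same isotropy group as its base point}.

For normalized $\Psi$, completing a square gives
\begin{align}
E-e={}&\langle\Psi,L\Psi\rangle+\frac g2\int(|\Psi|^2-\rho)^2\nonumber\\
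&+\frac\gamma2\int|\Psi\cdot\Psi|^2-b\int\Lambda\rr\cdot\mathbf F.\label{square}
\end{align}
We expand either around $\gamma=b=0$, or around $b=0$ at fixed $\gamma>0$. In the first case $\mathcal K$ consists of all $\phi\zeta$, with $\zeta$ a constant unit spinor. In the second case $\zeta$ must also satisfy $\zeta\cdot\zeta=0$. Ground states for nearby parameters are bounded in $X$ and form minimizing sequences of the unperturbed energy. By the compact embedding, they approach $\mathcal K$ in $X$.

Write $\Psi=(1-\|\eta\|^2)^{1/2}\phi\zeta+\eta$, with $\eta$ orthogonal to $\phi\zeta$ and normal to $\mathcal K$ for the product $\re\langle\cdot,\cdot\rangle$. The quadratic part of the unperturbed energy is
\begin{equation}
Q=\langle\eta,L\eta\rangle+2\int\rho\left[g(\re\zeta^\dagger\eta)^2+\gamma|\zeta\cdot\eta|^2\right],
\end{equation}
where the last term occurs only in the second case. In the first case no nonzero normal vector lies in $\ker L$. In the second case only multiples of $\phi\zeta^*$ do, and the last term is positive on them. Since $L$ has discrete spectrum, $Q$ is coercive.

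The gradient energy of $\phi\zeta$ vanishes by parity. Its term linear in $\eta$ is $-2b\re\langle\eta,\sum_j\lambda_jx_j\phi F^j\zeta\rangle$. Let $f_j=\zeta^\dagger F^j\zeta$, and split $F^j\zeta$ into $f_j\zeta$ and $(F^j-f_j)\zeta$. The second part is orthogonal to $\zeta$ and has squared norm $1-|\zeta_j|^2-f_j^2$. Differentiating $L\phi=0$ gives $(L+2g\rho)\partial_j\phi=-x_j\phi$, which expresses the rigid displacement of a harmonically trapped cloud. Using also $\zeta\cdot F^j\zeta=0$, we find that the response to first order in $b$ is
\begin{equation}
\eta=b\sum_j\lambda_j\left[-f_j\,\partial_j\phi+(L^{-1}x_j\phi)(F^j-f_j)\right]\zeta .
\end{equation}
It is odd in $\rr$, hence normal to $\mathcal K$. Since $-\langle x_j\phi,\partial_k\phi\rangle=\delta_{jk}/2$, it lowers the energy by
\begin{equation}
b^2\sum_j\lambda_j^2\left[\tfrac12f_j^2+\chi(1-|\zeta_j|^2-f_j^2)\right].\label{second}
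\end{equation}

The inversion $\rr\to-\rr$ fixes $\phi\zeta$ and reverses $b$. Hence $W$ and $\MM$ are analytic in $t=b^2$. In the first expansion, adding the exchange energy $\kappa(1-|\ff|^2)$ gives
\begin{gather}
W=\mathrm{const}+w(\zeta)+O\big((\gamma+t)^2\big),\label{W}\\
w=q|\zeta_z|^2-A(f_x^2+f_y^2)-Cf_z^2,
\end{gather}
and $\MM=\ff+O(\gamma+t)$. Here ``const'' is independent of $\zeta$, and
\begin{equation}
q=\frac{3\chi t}4,\quad A=\kappa-\frac{2\chi-1}8t,\quad C=\kappa-\frac{2\chi-1}2t .
\end{equation}
By analyticity, the remainder estimates also hold for derivatives in $\zeta$.

The gradient thus has two competing effects. The term $q$ is a negative quadratic Zeeman shift, which favours the axis. The difference $A-C$ favours the plane, and it is positive for $t>0$ because $\chi>1/2$ by (III).

\noindent \textit{Weak gradient} -- At fixed $\gamma>0$ we have $\zeta\cdot\zeta=0$. The unit vector $\ff$ then determines $\zeta$ up to a phase, and $|\zeta_z|^2=(1-f_z^2)/2$. Equation~(\ref{second}) gives
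\begin{equation}
W=\mathrm{const}+t\left[\tfrac38(\chi-1)f_z^2+O(t)\right],\label{weak}
\end{equation}
with $\MM=\ff+O(t)$.

If $\chi>1$, the minimizers lie near the equator. There $W$ is strictly convex along meridians and exactly even in $f_z$, so they lie on the equator. If $\chi<1$, they lie near the poles. There $W$ is strictly convex in $(f_x,f_y)$ and rotation invariant, so they are the poles.

These two sets correspond to the orbits of $\zeta=(0,1,i)/\sqrt2$ and $\zeta=(i,1,0)/\sqrt2$. Their isotropy groups are the planar and the axial one, which proves the weak-gradient part of (I).

\noindent \textit{Strong gradient} -- We now fix $g,\gamma$ and let $b\to\infty$. Write $E+b^2/2=T+I$, where $I$ is the quartic part and
\begin{align}
T[\Psi]&=\int\tfrac12|\nabla\Psi|^2+V_b|\Psi|^2+b|\Lambda\rr|\,\Psi^\dagger(1-\hat B_jF^j)\Psi,\nonumber\\
V_b&=\tfrac12(|\Lambda\rr|-b)^2+\tfrac38r_\perp^2 .
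\end{align}
Here $\hat{\mathbf B}=\Lambda\rr/|\Lambda\rr|$ and $r_\perp^2=x^2+y^2$. All three terms of $T$ are nonnegative. Since $0\le|\Lambda\rr|-|z|\le r_\perp/2$,
\begin{equation}
4V_b\ge r_\perp^2+(|z|-b)^2 .\label{tight}
\end{equation}
There are two wells, at $\rr_\pm=\pm b\hat{\mathbf z}$. In coordinates centred on them, $V_b\to V_\infty=\frac38r_\perp^2+\frac12z^2$ and $\hat{\mathbf B}\to\mp\hat{\mathbf z}$, locally uniformly. The aligned spinors are $\xi_\pm=(\pm i,1,0)/\sqrt2$.

Consider any normalized sequence with $b\to\infty$ and $T$ bounded. Along a subsequence there are scalar functions $u_\pm$ such that
\begin{gather}
\Psi-\sum_\pm u_\pm(\rr-\rr_\pm)\xi_\pm\to0\quad\text{in }L^2\cap L^4,\nonumber\\
\liminf T\ge\sum_\pm\int\tfrac12|\nabla u_\pm|^2+V_\infty|u_\pm|^2.\label{compact}
\end{gather}
Indeed, Eq.~(\ref{tight}) confines the mass to the wells, Rellich's theorem gives convergence in $L^2$, and the Sobolev bound in $L^6$ extends it to $L^4$. The diverging factor $b|\Lambda\rr|$ forces the limits to be parallel to $\xi_\pm$. The inequality follows from weak lower semicontinuity.

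Conversely, take smooth, compactly supported $u_\pm$. Multiply them by a spinor aligned with $\hat{\mathbf B}(\rr)$, chosen with gradient $O(1/b)$ near each well. These trial states attain the bound (\ref{compact}) in the limit.

Since $\xi_\pm\cdot\xi_\pm=0$, the limit of a sequence of ground states therefore minimizes the sum of two one-component energies, with potential $V_\infty$, coupling $g$ and total mass one. Let $h$ be the positive one-component minimizer of mass $1/2$. It is unique, hence axially symmetric and even in $z$. Let $\mu_\infty$ and $L_\infty$ be the analogues of $\mu$ and $L$. The square completion (\ref{square}) shows that $u_\pm=e^{i\alpha_\pm}h$. The Lagrange multiplier $\mu_b=T+2I$ tends to $\mu_\infty$.

It remains to turn this asymptotic symmetry into an exact one. Define
\begin{equation}
\ell_\pm(\Psi)=\int h(\rr-\rr_\pm)\,\xi_\pm^\dagger\Psi(\rr)\,d^3r .
\end{equation}
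For large $b$ both numbers are nonzero in every ground state. The operation $e^{i\alpha}R_z(\theta)$ multiplies them by $e^{i(\alpha\pm\theta)}$, so both can be made positive.

We claim that for large $b$ only one ground state has $\ell_\pm>0$. We use the standard device of normalizing the difference of two solutions (see, e.g., \cite{guo}). Suppose that $\Psi$ and $\Psi+D$ are two such states, with $D\ne0$, along a sequence $b\to\infty$. Both have the limit $u_\pm=h$, so $\|D\|_4\to0$. Their energies and norms are equal, and the Euler-Lagrange equation gives
\begin{align}
0={}&T[D]-\mu_b\|D\|^2+g\int\left[|\Psi|^2|D|^2+2(\re\Psi^\dagger D)^2\right]\nonumber\\
&+\gamma\int\left[2|\Psi\cdot D|^2+\re\{(\Psi\cdot\Psi)^*D\cdot D\}\right]\nonumber\\
&+O(\|D\|_4^3).\label{diff}
\end{align}
The interaction terms are $O(\|D\|_4^2)$. By the Gagliardo-Nirenberg inequality, this is $O(\|D\|^{1/2}\|\nabla D\|^{3/2})$. Hence $T[D]/\|D\|^2$ is bounded.

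Apply Eq.~(\ref{compact}) to $D/\|D\|$ and call the limits $d_\pm$, so that $\|d_+\|^2+\|d_-\|^2=1$. Divide Eq.~(\ref{diff}) by $\|D\|^2$ and pass to the limit. The $\gamma$ terms and the remainder vanish, leaving
\begin{equation}
0\ge\sum_\pm\Big[\langle d_\pm,L_\infty d_\pm\rangle+2g\int h^2(\re d_\pm)^2\Big].
\end{equation}
Each $d_\pm$ is therefore an imaginary multiple of $h$. But $\int hd_\pm=\lim\ell_\pm(D)/\|D\|$ is real. Thus $d_\pm=0$, a contradiction.

The ground states consequently form one orbit. The operators $\mS_x$ and $-\mS_y$ send $\ell_\pm$ to $\ell_\pm^*$, and $\mS_z$ sends $\ell_\pm$ to $\ell_\mp^*$. All three preserve the condition $\ell_\pm>0$, so they fix the unique ground state that satisfies it. This completes the proof of (I).

\noindent \textit{Broken symmetries} -- To prove (II) we minimize the exact function (\ref{W}). Put $\delta=\kappa+t$ and $\nu=t/\delta\in[0,1]$. Then $w/\delta$ depends only on $\zeta$ and $\nu$. It differs from $(W-\mathrm{const})/\delta$ by $\delta$ times an analytic function of $(\zeta,\nu,\delta)$.

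We first treat small $\nu$. At $\nu=0$ we have $w/\delta=|\zeta\cdot\zeta|^2-1$, whose minimum on $\zeta\cdot\zeta=0$ is nondegenerate in the normal directions. We apply the reduction once more. At $\nu=0$ the result is independent of $\ff$ for every $\delta$, by spin-rotation invariance. It therefore equals
\[
\mathrm{const}+\nu\left[\tfrac38(\chi-1)f_z^2+O(\nu+\delta)\right].
\]
The argument following Eq.~(\ref{weak}) identifies the phase for $0<\nu\le\nu_0$, with $\nu_0$ independent of small $\delta$. From now on $\nu\ge\nu_0$.

A choice of phase makes the real and imaginary parts of $(\zeta_x,\zeta_y)$ orthogonal. After a rotation,
\begin{equation}
\zeta=(is_1,s_2,s_3+is_4),\quad \ff=2(s_2s_4,s_1s_3,-s_1s_2),
\end{equation}
with real $s_i$. The operators $\mS_x$, $-\mS_y$ and $\mS_z$ reverse $s_4$, $s_3$ and the pair $(s_1,s_3)$, respectively. Together with $-1$ they generate all sign changes. Hence the exact $W$ is an analytic function of $p_i=s_i^2$ on the closed tetrahedron $\sum_ip_i=1$.

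A quarter turn combined with a phase exchanges $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$, so we may assume $p_1\le p_2$. The leading term is
\begin{equation}
w=q(p_3+p_4)-4A(p_1p_3+p_2p_4)-4Cp_1p_2 .
\end{equation}
The vertex $p_2=1$ represents the symmetric phase. The interior of the edge $p_1=p_3=0$ represents the planar phase, and the midpoint of the edge $p_3=p_4=0$ the axial phase.

We now minimize $w$. If $A\le0$, then $C<0$, all terms are nonnegative, and the vertex is the only minimizer. Let $A>0$. A minimizer has $p_2>0$, since otherwise $w=q>0$. On the face $p_3=0$ we have $w=qp_4-4p_2(Ap_4+Cp_1)$. Its Hessian is indefinite because $A\ne C$, so no minimizer lies inside this face.

Moving all of $p_3$ to $p_4$ changes $w$ by $-4Ap_3(p_2-p_1)$. A minimizer with $p_3>0$ would thus have $p_1=p_2>0$, and would yield a minimizer inside that face. Only the two edges above remain.

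On the planar edge $w=(q-4A)p_4+4Ap_4^2$, a form familiar from the quadratic Zeeman problem \cite{murata}. Its minimum is $-4An^2$, attained at
\begin{equation}
p_4=n\equiv\frac{(4A-q)_+}{8A}<\frac12 .\label{n}
\end{equation}
On the axial edge $w=-4Cp_1p_2$. If $C>0$, its minimum is $-C$, attained at the midpoint. The two values are compared by means of
\begin{align}
4A-q&=4\kappa-\tfrac14(7\chi-2)t,\label{slope}\\
16AC-(4A-q)^2&=t\big[6(1-\chi)\kappa\nonumber\\
&\qquad-\tfrac3{16}(2-\chi)(5\chi-2)t\big].\label{compare}
\end{align}

The coefficient $C$ vanishes at $t=2\kappa/(2\chi-1)$. This precedes the zero of $4A-q$ exactly when $\chi>2/3$. In that case the bracket in Eq.~(\ref{compare}), which is affine in $t$, is negative at $C=0$. The axial point is then never minimal if $\chi>1$, and it is minimal up to the zero of the bracket if $\chi<1$. For $\chi<2/3$ the bracket is positive both at $t=0$ and at $4A=q$, so the axial point is minimal until $C=0$. This is the diagram (II) for $w$.

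To pass to $W$, we show that its minimizers stay exactly on the edges. Let $\Delta_i=\partial w/\partial p_i-\partial w/\partial p_2$. There are four kinds of minimizer of $w$.

At a planar minimizer with $n>0$ we have $C\le4An^2$. Hence $\Delta_3=q+4An>0$ and
\[
\Delta_1=4[An-C(1-n)]\ge4An(1-2n)^2>0 .
\]
At the axial minimizer with $C>0$ we have $C\ge4An^2$. Hence
\[
\Delta_3=\Delta_4=q-2A+2C\ge2A(1-2n)^2>0 .
\]
At the vertex, $\Delta_3=q>0$, $\Delta_1=-4C\ge0$ and $\Delta_4=q-4A\ge0$. The last two cannot both vanish, since $\chi\ne2/3$. Finally, the whole axial edge is minimal when $C=0$ and $q>4A$. There $\Delta_3,\Delta_4\ge q-4A>0$.

Now take minimizers of $W$ along any sequence $\delta\to0$. Along a subsequence, $\nu$ converges and they converge to a minimizer of the limiting $w/\delta$. If $\Delta_i>0$ there, then eventually $p_i=0$, since otherwise moving weight from $p_i$ to $p_2$ would lower $W$. Thus, for all small $\delta$, the minimizers of $W$ lie on the two edges, close to those of $w$. They coincide with the vertex whenever all three $\Delta_i/\delta$ at that minimizer stay bounded below by a positive constant.

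Wherever the planar edge matters, $A/\delta$ is bounded below by a positive constant. So $W$ is strictly convex along it, with a unique minimizer $p_4=n+O(\delta)$. This minimizer is the vertex exactly when the slope at the vertex, $q-4A+O(\delta^2)$, is nonnegative. By Eq.~(\ref{slope}), this slope has a positive $t$-derivative and a single zero $t=b_c^2$, given by Eq.~(\ref{bc}).

Below that point the implicit function theorem makes $p_4$ analytic in $t$, with a simple zero at $b_c^2$. On this edge $M_x$ is analytic and odd in both $s_2$ and $s_4$, so
\begin{equation}
M_x^2=4p_4(1-p_4)\,[1+O(\delta)] .
\end{equation}
This proves the exponent $1/2$. Inserting Eq.~(\ref{n}) gives Eq.~(\ref{M}). The convexity on this edge holds down to $\nu=0$, so Eq.~(\ref{M}) also covers $\nu\le\nu_0$.

On the axial edge, $W$ is symmetric about the midpoint. For a suitable constant $c$, it is strictly convex when $C>c\delta^2$ and strictly concave when $C<-c\delta^2$. Its minimizer is then exactly the midpoint or the vertex, respectively. This proves (c).

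For $2/3<\chi<1$, the axial and planar branches have analytic energies. By Eq.~(\ref{compare}), their difference divided by $\delta$ has a simple zero in $\nu$ at $\delta=0$. This zero persists and gives Eq.~(\ref{b1}). Both $\MM$ and the slope of the energy jump there, which completes the proof of (II).

\noindent \textit{Polarizability} -- We turn to (III). The implicit function theorem shows that $\phi$, $\mu$ and $\chi$ are analytic in $g\ge0$. At $g=0$ we have $Lx\phi=x\phi$, so $\chi=1/2$.

For $g>0$, denote $g$-derivatives by dots and $r$-derivatives by primes. Define radial functions $\sigma$ and $Y$ by
\[
\sigma=1+g\dot\rho/\rho,\qquad L^{-1}x\phi=\phi\,Y(r)\,x/r .
\]
Differentiating $L\phi=0$ gives $(L+2g\rho)(\sigma\phi)=2g\dot\mu\phi$. The inverse of $L+2g\rho$ maps positive functions to positive functions, and $\int\rho\sigma=1$, so $\sigma>0$. The radial equations are
\begin{align}
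(r^2\rho\sigma')'&=4gr^2\rho\,[\rho\sigma-\dot\mu],\label{radial}\\
(r^2\rho Y')'&=2\rho\,[Y-r^3].
\end{align}

Both $\sigma$ and $Y$ are nondecreasing. To see this, let $J$ be either flux, $r^2\rho\sigma'$ or $r^2\rho Y'$, so that $J(0)=0$. On a maximal interval where $J<0$, the corresponding bracket is nonincreasing. It is also negative at some point of the interval, because $J$ starts from zero. From that point on, $J$ decreases forever. This contradicts the finite-energy condition $\int J^2(r^2\rho)^{-1}dr<\infty$. Since $Y(0)=0$ and $Y$ vanishes on no interval, $Y>0$ for $r>0$.

Now $\dot\chi=2\langle x\dot\phi,v\rangle-\langle v,\dot Lv\rangle$, with $v=L^{-1}x\phi$ and the bounded function $\dot L=\rho\sigma-\dot\mu$. Using Eq.~(\ref{radial}) and integrating by parts,
\begin{equation}
6g\dot\chi=\int\rho\left[2(\sigma-1)\,rY+YY'\sigma'\right]d^3r .
\end{equation}
There is no boundary term, since the flux of $\sigma$ vanishes at infinity and satisfies $Y^2J\le\int_r^\infty Y^2|J'|\,dr\to0$. The second term is nonnegative. The first is twice the covariance of the nonconstant, nondecreasing function $\sigma$ with the strictly increasing function $rY$. Hence $\dot\chi>0$.

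For the quantitative claims we use
\begin{equation}
\chi=\sup_u\int\rho\left(2xu-\tfrac12|\nabla u|^2\right)\le2\int\frac{|\mathbf j|^2}{\rho},\label{dual}
\end{equation}
valid whenever $\nabla\cdot\mathbf j=-x\rho$. The equality follows from $\langle\phi u,L\phi u\rangle=\frac12\int\rho|\nabla u|^2$. The inequality follows by integrating by parts for compactly supported $u$.

Choosing $u\propto x$ gives $\chi\ge2Z^2/9$, where $Z=\int r^2\rho$. The virial identity reads $Z=\|\nabla\phi\|^2+\frac32g\int\rho^2$. We bound the first term by the uncertainty relation. We bound the second by its value for a truncated parabola, which minimizes $\int\rho^2$ at given mass and $Z$. This gives
\begin{equation}
Z\ge\frac9{4Z}+\frac{45g}{28\pi}\Big(\frac3{7Z}\Big)^{3/2}.
\end{equation}
If $\chi\le1$, then $Z\le3/\sqrt2$, and this inequality forces $g<23$.

For large $g$, rescale lengths by $R$. Equation~(\ref{dual}) then holds for $\chi/R^4$, with a density that tends to $\rho_0$ in $L^1$ and, by monotonicity, pointwise for $r>0$. As in the theory of collective modes \cite{stringari}, the limiting equation has a polynomial solution:
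\begin{equation}
-\tfrac12\nabla\cdot(\rho_0\nabla u_0)=x\rho_0,\qquad u_0=\tfrac18x(3-r^2).
\end{equation}
It gives $\int\rho_0xu_0=11/252$. Using $u_0$, cut off outside the unit ball, as a trial function shows that $\liminf\chi/R^4\ge11/252$.

For the upper bound let $\tau(r)=\int_r^\infty s\rho(s)\,ds$, so that $\nabla\cdot(\tau\hat{\mathbf x})=-x\rho$. Before rescaling, $(r\phi)''\ge\frac12r_0^2\,r\phi$ for $r\ge r_0\ge2\sqrt\mu$. Comparison with an exponential gives $\tau(r_0)\le\rho(r_0)$. Since $\rho$ decreases, $\tau\le(2\mu+1)\rho$ everywhere. After rescaling, $\tau/\rho$ is therefore uniformly bounded, and $\tau$ tends to the function $\tau_0$ built from $\rho_0$.

The field $\mathbf k=\frac12\rho_0\nabla u_0-\tau_0\hat{\mathbf x}$ is divergence free and bounded by a multiple of $\rho_0$. In Eq.~(\ref{dual}) take $\mathbf j=\tau\hat{\mathbf x}+\mathbf k(\rr/s)$ with $s<1$. The density is bounded below on $r\le s$, so $|\mathbf j|/\rho$ stays bounded. Dominated convergence, first as $g\to\infty$ and then as $s\to1$, gives
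\[
\limsup\chi/R^4\le\tfrac12\int\rho_0|\nabla u_0|^2=11/252 .
\]
This proves (III).

\noindent \textit{Order parameter space} -- In each phase the ground states form one orbit, so we can read off the order parameter space \cite{mermin}. The group $G$ has four components. Its identity component is the torus $\mathbb T^2=\{e^{i\alpha}R_z(\theta)\}$.

In the axial phase a rotation acts as a phase, and $\mS_z$ reverses $\MM$. The space is a pair of disjoint circles.

In the other two phases the isotropy group meets every component of $G$, so the space is an orbit of $\mathbb T^2$. This torus acts freely on a planar spinor $(0,s_2,is_4)$. The planar space is thus $\mathbb T^2$, in agreement with Ref.~\cite{V}.

In the symmetric phase, the only nontrivial element of $\mathbb T^2$ that fixes the state is $-R_z(\pi)=-\mS_x\mS_y$. This follows from $\zeta=\hat{\mathbf y}$ at weak exchange, and from $\ell_\pm\ne0$ at strong gradient. The space is
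\begin{equation}
\mathbb T^2/\{(\alpha,\theta)\sim(\alpha+\pi,\theta+\pi)\},
\end{equation}
which is again a torus. Ref.~\cite{V} proposed a closed cylinder with fundamental group $\mathbb Z$. That cannot occur, because an orbit of a compact Lie group has no boundary.

The fundamental group is instead $\mathbb Z^2$, and the windings of $\alpha$ and $\theta$ are either both integers or both half-integers. Restoring $\PT$ thus adds half-quantum classes, like those of a polar condensate \cite{leonhardt}. At strong gradient, the elementary ones wind the phase of just one of the two clouds.

\noindent \textit{Conclusion and outlook} -- Within mean-field theory, the $\PT$-breaking transition exists for all $g,\gamma>0$. At weak exchange, one polarizability of the scalar condensate fixes the sequence of phases, and together with $\kappa$ it fixes the critical gradient and the magnetization curve. The planar-to-symmetric transition is then continuous.

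Three questions remain. We have not excluded further transitions at intermediate gradients outside the range of (II). We have not resolved the narrow window in case (c), or the borderline values $\chi=2/3$ and $\chi=1$. Finally, $\delta_0$ depends on $g$ and is not explicit, so the values quoted for $^{87}$Rb are leading-order estimates. Heuristically, we expect the expansion to fail once the cloud is much larger than the spin healing length. The ratio of these lengths is $R^2\sqrt{\gamma/g}$, about $2.4$ at $N=10^5$, which is where Ref.~\cite{V} begins to see a discontinuity. Whether the continuous line ends there in a tricritical point is open.

\begin{thebibliography}{99}
\bibitem{ho} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998).
\bibitem{ohmi} T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{stenger} J. Stenger \textit{et al.}, Nature \textbf{396}, 345 (1998).
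\bibitem{ruokokoski} E. Ruokokoski, V. Pietil\"a, and M. M\"ott\"onen, Phys. Rev. A \textbf{84}, 063627 (2011).
\bibitem{ray} M. W. Ray \textit{et al.}, Nature \textbf{505}, 657 (2014).
\bibitem{lepoutre} S. Lepoutre \textit{et al.}, arXiv:1705.08358.
\bibitem{palacios} S. Palacios \textit{et al.}, arXiv:1707.09607.
\bibitem{V} T. Vanderbruggen, S. Palacios \'Alvarez, S. Coop, N. Martinez de Escobar, and M. W. Mitchell, EPL \textbf{111}, 66001 (2015); arXiv:1501.06830.
\bibitem{linchern} L. Lin and I-L. Chern, arXiv:1302.0279.
\bibitem{weizhen} J. Wei and M. Zhen, arXiv:2612.42815.
\bibitem{hoyip} T.-L. Ho and S.-K. Yip, Phys. Rev. Lett. \textbf{84}, 4031 (2000).
\bibitem{zhang} J. Zhang, B. Yang, and Y. Zhang, arXiv:1105.0280.
\bibitem{lsy} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).
\bibitem{sartori} A. Sartori, J. Marino, S. Stringari, and A. Recati, arXiv:1503.05000.
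\bibitem{bienaime} T. Bienaim\'e \textit{et al.}, arXiv:1607.04574.
\bibitem{am} A. Ambrosetti and A. Malchiodi, \textit{Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$} (Birkh\"auser, Basel, 2006), Chap.~2.
\bibitem{guo} Y. Guo, C. Lin, and J. Wei, SIAM J. Math. Anal. \textbf{49}, 3671 (2017).
\bibitem{murata} K. Murata, H. Saito, and M. Ueda, Phys. Rev. A \textbf{75}, 013607 (2007).
\bibitem{stringari} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{mermin} N. D. Mermin, Rev. Mod. Phys. \textbf{51}, 591 (1979).
\bibitem{leonhardt} U. Leonhardt and G. E. Volovik, JETP Lett. \textbf{72}, 46 (2000).
\end{thebibliography}

\end{document}
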